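\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Lex}{Lex}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{quest}[thm]{\bf Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{constr}[thm]{\bf Construction}
\newtheorem{rem}[thm]{\bf Remark}
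\newtheorem{ex}[thm]{\bf Example}

\numberwithin{equation}{section}

\title[Componentwise linearity and cancellations]{Componentwise linearity and cancellations of Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a degree shift, all possible differences between the Betti tables of a graded ideal and of a componentwise linear initial ideal. They are governed by the face numbers of simplicial complexes. More generally, we solve this problem for initial ideals with any given bound on the linearity defect. As applications, we obtain sharp quantitative forms of the known criteria for componentwise linearity and restrictions on the cancellations from a lexsegment ideal. All results hold in arbitrary characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The componentwise linear ideals of Herzog and Hibi \cite{HH} can be recognized by counting generators. In characteristic zero this goes back to Aramova, Herzog and Hibi \cite{AHH}. Nagel and R\"omer \cite[Theorem 2.3]{NR} proved over any field, and for any monomial order, that a graded ideal $I$ is componentwise linear if $\ini_<(I)$ is stable and $\beta_0(I)=\beta_0(\ini_<(I))$. Caviglia and Varbaro \cite[Theorem 5.4]{CV} extended this to modules and weight orders, asking only that the initial module be componentwise linear. They also showed that equality of the $j$-th Betti numbers then forces a suitable syzygy module to be componentwise linear \cite[Theorem 5.7]{CV}. For squarefree initial ideals, Yu \cite{Yu} obtained a converse of their criterion.

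A related series of results concerns rigidity in characteristic zero. Conca, Herzog and Hibi \cite{CHH} proved that if $I$ shares one total Betti number with a generic initial ideal or with its lexsegment ideal, then it shares all later ones. For the reverse lexicographic order, Murai and Singla \cite{MS} refined this strand by strand and expressed the differences of the Betti numbers through Koszul homology. Murai and Hibi \cite{MH} constructed ideals for which the agreement starts at a prescribed place.

These theorems say what happens once a difference of Betti numbers is zero. Here we determine which differences occur. Put $P_I=\sum_{i,k}\beta_{i,i+k}(I)s^kt^i$. The cancellation principle (see \cite{Gr2,Pe}) says that
\[
P_{\ini_<(I)}-P_I=(s+t)\,C(s,t)
\]
for a polynomial $C$ with non-negative coefficients. Suppose that there are $n$ variables and that $\ini_<(I)$ is componentwise linear. We prove in Section \ref{sec:cancel} that \emph{the coefficient of each power of $s$ in $C$ is a sum of face polynomials of proper subcomplexes of a simplex on $n-1$ vertices}. The total number of complexes is $\beta_0(\ini_<(I))-\beta_0(I)$, so the criterion of Nagel and R\"omer concerns the empty sum. In general one gets, for instance,
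\[
\beta_i(\ini_<(I))-\beta_i(I)\le\binom ni\bigl(\beta_0(\ini_<(I))-\beta_0(I)\bigr).
\]
In fact, Theorem \ref{thm:necessary} needs no hypothesis on the initial ideal. It applies to every flat degeneration of graded modules, and the condition on $C$ depends on the linearity defect of the special fiber.

In Section \ref{sec:realize} we show that there are no further restrictions. For each bound on the linearity defect, every polynomial allowed by Theorem \ref{thm:necessary} comes from an ideal in the same number of variables, after multiplication by any large power of $s$ (see Theorem \ref{thm:sufficient}). In the componentwise linear case it even comes from an ideal whose generic initial ideal is stable. Some shift is unavoidable because there are only finitely many monomials of each degree. We do not determine the least one.

Section \ref{sec:lex} treats lexsegment ideals. Peeva \cite{Pe} proved that the Betti numbers of any ideal arise from those of its lexsegment ideal by consecutive cancellations. Theorem \ref{thm:lex} shows that these cancellations obey the above condition as well. We prove no converse in this case. Example \ref{ex:charp} shows that the condition fails, in every positive characteristic, for some generic initial ideals that are not stable. This leaves the following problem.

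\begin{quest}
Up to a power of $s$, which cancellation polynomials arise from lexsegment ideals, and which from arbitrary generic initial ideals in positive characteristic?
\end{quest}

\section{Cancellations}
\label{sec:cancel}

Throughout, $S=K[x_1,\dots,x_n]$ is standard graded, $K$ is a field, $n\ge2$, and $\mm=(x_1,\dots,x_n)$. Modules are finitely generated and graded. The symbols $\ini$ and $\gin$ without a subscript refer to the degree reverse lexicographic order with $x_1>\dots>x_n$. For a monomial $u\ne1$, let $\max(u)$ be the largest index of a variable dividing $u$. A monomial ideal is \emph{stable} if, along with $u$, it contains $x_ju/x_{\max(u)}$ for all $j<\max(u)$. For a module $M$ we set
\[
P_M=\sum_{i,k}\beta_{i,i+k}(M)\,s^kt^i\in\Z[s^{\pm1},t].
\]

If $F$ is the minimal free resolution of $M$, its \emph{linear part} $F^{\lin}$ is obtained by keeping only the entries of degree one in the matrices of $F$. The \emph{linearity defect} $\ld M$ is the least $\ell\ge0$ such that $H_i(F^{\lin})=0$ for all $i>\ell$ (see \cite{HI}). Clearly $\ld M\le\pd M$. The module $M$ is \emph{componentwise linear} if each $M_d$ generates a submodule with a linear resolution. By a theorem of R\"omer, this is equivalent to $\ld M=0$ (see \cite[Theorem 2.9]{NR}). Stable ideals have this property. We also need the following part of \cite[Theorem 2.5]{NR}.

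\begin{thm}[\cite{AHH,CHH,NR}]
\label{thm:known}
If $K$ is infinite and $I\ne0$ is a componentwise linear ideal, then $\gin(I)$ is stable and $P_{\gin(I)}=P_I$.
\end{thm}

Let $\cO$ be a discrete valuation ring with uniformizer $\tau$, residue field $K$ and fraction field $K'$. Let $\cM$ be a graded $\cO[x_1,\dots,x_n]$-module on which $\tau$ is regular. In this situation we say that $M=\cM\otimes_\cO K'$ \emph{degenerates} to $N=\cM/\tau\cM$. Neither $P_M$ nor $\ld M$ is affected by field extensions or linear changes of coordinates. Ignoring these, a submodule $U$ of a graded free module $F$ degenerates to $\ini_<(U)$, and $F/U$ degenerates to $F/\ini_<(U)$, for any monomial or weight order (see \cite[Section 15.8]{Ei} and \cite[Section 2]{CV}).

A \emph{complex} $\Delta$ on a finite vertex set is a non-empty family of subsets that is closed under taking subsets. Vertices need not be faces. We call $\Delta$ \emph{proper} if the whole vertex set is not a face. The \emph{face polynomial} of $\Delta$ is $f_\Delta(t)=\sum_{\sigma\in\Delta}t^{|\sigma|}$.

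\begin{defn}
Let $0\le\ell\le p$. An element of $\Z[s^{\pm1},t]$ is \emph{$(p,\ell)$-admissible} if it is a finite, possibly empty, sum of terms
\[
s^k\,t^i\,f_\Delta(t),
\]
where $k\in\Z$, $0\le i\le\ell$, and $\Delta$ is a proper complex on $p-i$ vertices.
\end{defn}

The face polynomials are known by the Kruskal--Katona theorem, so this is an explicit numerical condition. Our first main result shows that it is always satisfied. For a nonzero ideal and its initial ideal one can take $p=n-1$.

\begin{thm}
\label{thm:necessary}
Assume that $M$ degenerates to $N$. Let $0\le\ell\le p\le n$ be integers with $\ld N\le\ell$ and $\pd N\le p$. Then:
\begin{enumerate}
\item[(i)] $P_N-P_M=(s+t)\,C$, where $C=\sum c_{i,k}s^kt^i$ is $(p,\ell)$-admissible.
\item[(ii)] If $j\ge\ell$ and $c_{j,k}=0$ for all $k$, then $\ld M\le j$.
\end{enumerate}
\end{thm}

The proof uses the action of the exterior algebra on $\Tor^S(N,K)$, which encodes the linear part (see \cite{EFS}). The point is that the classes that cancel form a submodule. We begin with a property of this action; compare \cite[Lemma 2.1]{CHH}.

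\begin{lem}
\label{lem:socle}
Let $K$ be infinite, let $N,\ell,p$ be as above, and put $r=p-\ell$. Write the minimal free resolution of $N$ as $F=S\otimes_KT$ and the differential of $F^{\lin}$ as $\sum_ax_a\delta_a$, where $\delta_a\colon T_i\to T_{i-1}$. After a linear change of coordinates, the map
\[
(\delta_1,\dots,\delta_r)\colon T_i\longrightarrow T_{i-1}^{\,r}
\]
is injective for all $i>\ell$.
\end{lem}

\begin{proof}
We may assume $T_\ell\neq0$. The truncation $F^{\lin}_{\ge\ell}$ is a free resolution of length at most $r$ of a nonzero module $\Omega$. Hence $\Omega$ has depth at least $n-r$, and we can choose coordinates such that $x_{r+1},\dots,x_n$ is a regular sequence on $\Omega$. Then $F^{\lin}_{\ge\ell}\otimes S/(x_{r+1},\dots,x_n)$ is acyclic, with differential $\sum_{a\le r}x_a\delta_a$. If $i>\ell$ and $v\in T_i$ is annihilated by $\delta_1,\dots,\delta_r$, then $1\otimes v$ is a cycle of this complex, and thus a boundary. The coefficients of a boundary lie in $\mm$, so $v=0$.
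\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Let $(\cF,\partial)$ be the minimal graded free resolution of $\cM$ over $\cO[x]=\cO[x_1,\dots,x_n]$. The entries of $\partial$ lie in $(\tau,x_1,\dots,x_n)$. As $\tau$ is regular on $\cM$, the complex $F=\cF/\tau\cF$ is the minimal free resolution of $N$. Write $\cF_i=\cO[x]\otimes_\cO V_i$ with graded free $\cO$-modules $V_i$, and put $T_i=V_i/\tau V_i$. Decompose
\[
\partial=\partial_0+\partial_1+\partial_2+\cdots,\qquad \partial_1=\sum_{a=1}^nx_a\delta_a,
\]
where the entries of $\partial_e$ are forms of degree $e$. We view $\partial_0$ and $\delta_a$ as $\cO$-linear maps $V_i\to V_{i-1}$ of degree $0$ and $-1$, respectively. From $\partial^2=0$ we get
\begin{equation}
\label{eq:relations}
\partial_0^2=0,\qquad \partial_0\delta_a=-\delta_a\partial_0,\qquad \partial_1^2=-\partial_0\partial_2-\partial_2\partial_0 .
\end{equation}
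Since $\tau$ divides $\partial_0$, the maps induced by $\delta_1,\dots,\delta_n$ on $T$ anticommute and have square zero.

(i) Set
\[
B_i=V_i\cap\partial_0(V_{i+1}\otimes K'),
\]
and let $c_{i,k}$ be the rank of $B_i$ in degree $i+k+1$. The homology of $(V\otimes K',\partial_0)$ is $\Tor(M,K')$. Therefore
\begin{equation}
\label{eq:cancel}
\beta_{i,i+k}(N)-\beta_{i,i+k}(M)=c_{i,k-1}+c_{i-1,k},
\end{equation}
that is, $P_N-P_M=(s+t)C$. Note that $B_i=0$ for $i\ge p$, because $V_{i+1}=0$.

The module $V_i/B_i$ is torsion-free. Thus $\overline B_i=B_i/\tau B_i$ is a subspace of $T_i$, of dimension $c_{i,k}$ in degree $i+k+1$. By \eqref{eq:relations}, we have $\delta_a\overline B_i\subset\overline B_{i-1}$. For the rest of (i) only $F$ and $\overline B$ matter. So we may extend $K$ and change coordinates in order that Lemma \ref{lem:socle} applies.

Fix $k$, put $r=p-\ell$, and consider
\[
W=\bigoplus_{i\ge0}W_i,\qquad W_i=\Hom_K\bigl((\overline B_{\ell+i})_{\ell+i+k+1},K\bigr).
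\]
The transposes of $\delta_1,\dots,\delta_r$ turn $W$ into a graded module over the exterior algebra $E$ on generators $e_1,\dots,e_r$. Restricting the injections of Lemma \ref{lem:socle} to $\overline B$ and dualizing gives $W_{i+1}=\sum_ae_aW_i$. Hence $W\cong E^c/U$, where $c=c_{\ell,k}$ and $U_0=0$. Passing to an initial submodule of $U$, we see that $W$ has the Hilbert series of $E/J_1\oplus\dots\oplus E/J_c$ for some monomial ideals $J_\nu\ne E$. Each $J_\nu$ contains $e_1\cdots e_r$ because $W_r=0$. So the monomials outside $J_\nu$ form a proper complex $\Delta_\nu$ on $r$ vertices, and
\[
\sum_{i\ge\ell}c_{i,k}t^i=t^\ell\,(f_{\Delta_1}+\dots+f_{\Delta_c}).
\]
If $i<\ell$, then $s^kt^i=s^kt^if_{\{\emptyset\}}$, and $\{\emptyset\}$ is a proper complex on $p-i\ge1$ vertices. This proves (i).

(ii) The exponents of $t$ in a term $s^kt^if_\Delta$ form an interval that begins at $i\le\ell$. Hence (i) yields
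\begin{equation}
\label{eq:persist}
j\ge\ell\ \text{ and }\ c_{j,k}=0\quad\Longrightarrow\quad c_{i,k}=0\ \text{ for all } i\ge j.
\end{equation}
Our assumption thus implies that $\partial_0$ vanishes on $V_i$ for all $i>j$. By \eqref{eq:relations}, $\mathcal L=(\cF_{\ge j},\partial_1)$ is a complex. Its reduction modulo $\tau$ is $F^{\lin}_{\ge j}$, which is acyclic. It follows that $H_i(\mathcal L)=\tau H_i(\mathcal L)$ for $i>j$, so $H_i(\mathcal L)=0$ by Nakayama's lemma.

The complex $\cF_{\ge j}\otimes K'$ is minimal and has linear part $\mathcal L\otimes K'$. It differs from the corresponding truncation of the minimal free resolution of $M$ at most by a free direct summand placed in homological degree $j$. We conclude that $\ld M\le j$.
\end{proof}

We record two consequences.

\begin{cor}
\label{cor:rigid}
Assume that $M$ degenerates to $N$, and put $\ell=\ld N$.
\begin{enumerate}
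\item[(i)] If $\beta_j(M)=\beta_j(N)$ for some $j\ge\ell$, then $M$ and $N$ have the same graded Betti numbers in all homological degrees $i\ge j$, and $\ld M\le\max\{\ell,j-1\}$.
\item[(ii)] If $\beta_{j,j+k}(M)=\beta_{j,j+k}(N)$ for some $j>\ell$ and some $k$, then $\beta_{i,i+k}(M)=\beta_{i,i+k}(N)$ for all $i\ge j$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:cancel}, the hypothesis of (i) means $c_{j,k}=c_{j-1,k}=0$ for all $k$, and that of (ii) means $c_{j,k-1}=c_{j-1,k}=0$. Now apply \eqref{eq:persist} and Theorem \ref{thm:necessary}(ii).
\end{proof}

\begin{cor}
\label{cor:bounds}
Let $I\ne0$ be a graded ideal such that $J=\ini_<(I)$ is componentwise linear. Put $b_i=\beta_i(J)-\beta_i(I)$. Then $\sum_ib_it^i$ is a sum of $b_0$ polynomials $(1+t)f_\Delta$, where each $\Delta$ is a proper complex on $n-1$ vertices. In particular,
\[
b_i\le\binom ni\,b_0\quad(0\le i\le n-2),\qquad b_{n-1}\le(n-1)\,b_0,
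\]
and $(i+1)\,b_{i+1}\le(n-i)\,b_i$ for $0\le i\le n-1$.
\end{cor}

\begin{proof}
Put $s=1$ in Theorem \ref{thm:necessary}(i), with $p=n-1$ and $\ell=0$. Each $f_\Delta$ has constant term one and is coefficientwise at most $(1+t)^{n-1}-t^{n-1}$. This gives the number of summands and the displayed bounds. Moreover, $(1+t)f_\Delta$ is the face polynomial of the cone over $\Delta$, a complex on $n$ vertices. Counting the inclusions between its faces with $i$ and with $i+1$ elements gives the last inequality.
\end{proof}

\begin{rem}
\
\begin{enumerate}
\item[(i)] For $\ell=0$, Corollary \ref{cor:rigid} contains \cite[Theorem 2.3]{NR}, \cite[Theorems 5.4 and 5.7]{CV}, and the rigidity theorems for generic initial ideals in \cite{CHH,MS}. It also proves the rigidity for modules that is stated without proof in \cite[Remark 5.8]{CV}.
\item[(ii)] The first assertion of Corollary \ref{cor:bounds} is stronger than the inequalities. If $n=4$, then $(b_0,\dots,b_3)=(1,2,2,1)$ satisfies all of them. Yet it never occurs, since $1+t+t^2$ is not a face polynomial.
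\end{enumerate}
\end{rem}

\section{Realizations}
\label{sec:realize}

The goal of this section is the converse of Theorem \ref{thm:necessary}(i) for ideals.

\begin{thm}
\label{thm:sufficient}
Let $K$ be infinite, let $0\le\ell\le n-1$, and let $C$ be $(n-1,\ell)$-admissible. For every sufficiently large integer $a$ there is a graded ideal $0\ne I\subset S$ such that
\[
\ld\ini(I)\le\ell\qquad\text{and}\qquad P_{\ini(I)}-P_I=(s+t)\,s^a\,C .
\]
If $\ell=0$, then $I$ can be chosen such that $\ini(I)=\gin(I)$ and this ideal is stable.
\end{thm}

We first realize each term of $C$ by a pair of modules. The next lemma will allow us to assemble these modules into ideals.

\begin{lem}
\label{lem:extension}
Let $J\subset I$ be graded ideals such that $J$ has a $d$-linear resolution and $I/J$ is generated in degrees at least $d$. Then $P_I=P_J+P_{I/J}$ and $\ld I\le\ld I/J$.
\end{lem}

\begin{proof}
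Let $F'$ and $F''$ be the minimal free resolutions of $J$ and $I/J$. The horseshoe lemma gives a resolution $F$ of $I$ with $F_i=F_i'\oplus F_i''$. It is minimal because $F'_i$ is generated in degree $d+i$, whereas $F''_{i+1}$ is generated in higher degrees. Its differential is block triangular, so there is an exact sequence $0\to F'\to F^{\lin}\to(F'')^{\lin}\to0$. Both claims follow.
\end{proof}

\begin{constr}
\label{constr:block}
Let $0\le i\le n-2$, and let $\Delta$ be a proper complex on $\{i+1,\dots,n-1\}$. Put $R=\{1,\dots,i\}\cup\{n\}$ and $w=\prod_{j\in R}x_j$. Define
\[
Q=(x_1^2,\dots,x_i^2,x_{i+1},\dots,x_{n-1}),\qquad Q_\sigma=(x_j: j\in R\cup\sigma),
\]
where $\sigma$ runs through the facets of $\Delta$. The \emph{block} of $(i,\Delta)$ is the module
\[
L=(S/Q)_{\ge i+1}(i+1)\ \oplus\ \bigoplus_\sigma S/Q_\sigma .
\]
It is generated in degree zero. There are homomorphisms $\chi,\psi\colon L\to K$, where $\chi$ takes the coefficient of $w$ in the first summand and $\psi$ adds the constant terms in the other summands. For $\eps\in K$ we set $L^\eps=\ker(\chi+\eps\psi)$.

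If $i=0$, $\Delta=\{\emptyset\}$ and $n\ge3$, we also consider the \emph{modified block}, in which $Q_\emptyset=(x_n)$ is replaced by $(x_1^2,x_n)$.
\end{constr}

\begin{lem}
\label{lem:block}
If $\eps\ne0$, then $P_{L^0}-P_{L^\eps}=(s+t)\,t^if_\Delta(t)$. Moreover, $\ld L^0\le i$, except that $\ld L^0\le1$ for the modified block.
\end{lem}

\begin{proof}
We compute $\Tor(-,K)$ with the Koszul complex. Thus $\Tor(K,K)$ has the basis $e_H$, $H\subset\{1,\dots,n\}$. Let $\theta_\eps(t)$ be the generating function, by homological degree, of the image of the map $\Tor(L,K)\to\Tor(K,K)$ induced by $\chi+\eps\psi$. The long exact sequence of $0\to L^\eps\to L\to K\to0$ gives
\[
P_{L^\eps}=P_L-\theta_\eps+\frac st\bigl((1+t)^n-\theta_\eps\bigr).
\]
Hence $P_{L^0}-P_{L^\eps}=(s+t)(\theta_\eps-\theta_0)/t$.

The image in question is the sum of the images coming from the summands of $L$. By multihomogeneity, each of these is spanned by some of the $e_H$. For $\eps\ne0$, the summand $S/Q_\sigma$ contributes those $e_H$ for which $1\otimes e_H$ is a cycle. These are the $e_H$ with $H\subset R\cup\sigma$, also for the modified block.

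We claim that the first summand contributes exactly the $e_H$ with $R\not\subset H$. Suppose that $j\in R\setminus H$. The boundary of $(w/x_j)\otimes e_{H\cup\{j\}}$ in the Koszul complex of $S/Q$ is a cycle with coefficients in $(S/Q)_{i+1}$, and $\chi$ maps it to $\pm e_H$. Suppose instead that $R\subset H$. Then the multidegree of $w\otimes e_H$ has support $H$, so this element spans the chains of its multidegree and homological degree. It is not a cycle because $x_nw\notin Q$. This proves the claim.

It follows that $\theta_\eps-\theta_0$ counts the sets $R\cup\rho$ with $\rho\in\Delta$. So $\theta_\eps-\theta_0=t^{i+1}f_\Delta$, as required.

Finally, $L^0$ is the direct sum of the modules $S/Q_\sigma$ and a shifted submodule $Y$ of $S/Q$. The Koszul complex shows that $\ld S/Q_\sigma=0$ and $\ld S/(x_1^2,x_n)=1$. The module $Y$ is defined over $K[x_j:j\in R]$, and $x_n$ is regular on it. So its minimal free resolution $F$ over this ring has length at most $i$. Its minimal free resolution over $S$ is the tensor product over $K$ of $F$ and the Koszul complex on the remaining variables. The linear part of this product has the same homology as $F^{\lin}$. Thus $\ld Y\le i$.
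\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
If $C=0$, take $I=(x_1)$. Otherwise, write
\[
C=\sum_{\alpha=1}^rs^{k_\alpha}t^{i_\alpha}f_{\Delta_\alpha},\qquad d_\alpha=k_\alpha+a,\qquad d=\min_\alpha d_\alpha .
\]
Let $L_\alpha$ be the block of $(i_\alpha,\Delta_\alpha)$, possibly modified or formed in coordinates that depend on $\alpha$. We attach the index $\alpha$ to the objects of Construction \ref{constr:block}. Let $q$ be the total number of ideals $Q_\alpha$ and $Q_{\alpha,\sigma}$, counted with repetitions.

We will find ideals $J\subset I'$ such that $J$ has a $d$-linear resolution and
\begin{equation}
\label{eq:quotient}
I'/J\cong\bigoplus_\alpha L_\alpha(-d_\alpha).
\end{equation}
Let $I^\eps\subset I'$ be the preimage of $\bigoplus_\alpha L_\alpha^\eps(-d_\alpha)$. Lemmas \ref{lem:extension} and \ref{lem:block} then provide, for $\eps\ne0$,
\begin{equation}
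\label{eq:difference}
P_{I^0}-P_{I^\eps}=(s+t)\,s^aC\qquad\text{and}\qquad\ld I^0\le\max_\alpha\ld L_\alpha^0 .
\end{equation}
It remains to choose $J$ and $I'$ in such a way that we can control initial ideals. We use the standard fact that $X_{\ge d}$ has a $d$-linear resolution if $X\ne0$ is an ideal with $\reg X\le d$. If $n=2$, then all $i_\alpha$ are zero and we may take $\ell=0$. Thus, two cases suffice.

\smallskip
\noindent{\sf Case 1.} Assume $\ell\ge1$ and $n\ge3$. We use the modified block whenever $i_\alpha=0$ and $\Delta_\alpha=\{\emptyset\}$. List the ideals $Q_\alpha$ and $Q_{\alpha,\sigma}$ as $\mathfrak q_1,\dots,\mathfrak q_q$. Each $\mathfrak q_\nu$ is generated by first or second powers of the variables indexed by a set $Z_\nu$ with $2\le|Z_\nu|\le n-1$. Define $u_\nu=\prod_jx_j^{m_{\nu,j}}$ by
\[
m_{\nu,j}=\begin{cases}
6qn&\text{if } j\notin Z_\nu,\\
6q|Z_\nu|+2\nu&\text{if } j=\min Z_\nu,\\
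6q|Z_\nu|-2\nu&\text{otherwise.}
\end{cases}
\]
For $\mu\ne\nu$ there is some $j\in Z_\nu$ with $m_{\mu,j}\ge m_{\nu,j}+2$. Indeed, if $Z_\nu\not\subset Z_\mu$, take $j\in Z_\nu\setminus Z_\mu$. If $Z_\nu\subsetneq Z_\mu$, take any $j\in Z_\nu$. If $Z_\nu=Z_\mu$, take $j=\min Z_\nu$ when $\mu>\nu$, and any other element when $\mu<\nu$.

Consequently, every common multiple of $u_\mu$ and $u_\nu$ lies in $u_\nu\mathfrak q_\nu$. Setting $X=\sum_\nu u_\nu\mathfrak q_\nu$, we obtain
\[
(u_1,\dots,u_q)/X\cong\bigoplus_\nu(S/\mathfrak q_\nu)(-\deg u_\nu).
\]
The ideal $X$ does not depend on $a$. Let $a$ be so large that $d\ge\reg X$ and $d\ge n+\deg u_\nu$ for all $\nu$. A variable with index outside $Z_\nu$ is regular on $S/\mathfrak q_\nu$. Multiply $u_\nu$ by a power of such a variable to get a monomial $v_\alpha$ of degree $d_\alpha-i_\alpha-1$ if $\mathfrak q_\nu$ is $Q_\alpha$, and a monomial $v_{\alpha,\sigma}$ of degree $d_\alpha$ if $\mathfrak q_\nu$ is $Q_{\alpha,\sigma}$. Then \eqref{eq:quotient} holds for
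\[
J=X_{\ge d},\qquad I'=J+\sum_\alpha v_\alpha\mm^{i_\alpha+1}+\sum_{\alpha,\sigma}(v_{\alpha,\sigma}).
\]

The ideal $I^0$ is spanned by the monomials of $I'$ other than the $v_\alpha w_\alpha$. A $K$-basis of $I^1$ is obtained from this one by replacing each $v_{\alpha,\sigma}$ with $v_{\alpha,\sigma}-v_\alpha w_\alpha$. The exponent of $x_n$ is less than $6qn$ in $v_{\alpha,\sigma}$, and it is greater than $6qn$ in $v_\alpha w_\alpha$. Therefore the leading monomial of this binomial is $v_{\alpha,\sigma}$, and $\ini(I^1)=I^0$. By \eqref{eq:difference} and Lemma \ref{lem:block}, the ideal $I=I^1$ has the desired properties.

\smallskip
\noindent{\sf Case 2.} Assume $\ell=0$, so all $i_\alpha$ are zero. We use unmodified blocks and let $a$ be so large that $d\ge q$. Consider at most $q$ pairwise incomparable primes that are generated by linear forms and differ from $\mm$. By \cite{DS}, their intersection has regularity at most $q$. Furthermore, in each degree $e\ge q$ there is a product of linear forms that avoids any prescribed one of these primes and lies in all the others.

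For each $\alpha$, choose a general basis $y_{\alpha,1},\dots,y_{\alpha,n}$ of $S_1$, and put $Q_{\alpha,\sigma}=(y_{\alpha,j}:j\in\sigma\cup\{n\})$. These primes have heights between $1$ and $n-1$, and they are pairwise incomparable. Let $X$ be their intersection. Choose a form $u_{\alpha,\sigma}$ of degree $d_\alpha$ that lies in all of them except $Q_{\alpha,\sigma}$, and set $A=X_{\ge d}+\sum(u_{\alpha,\sigma})$. Then
\[
A/X_{\ge d}\cong\bigoplus_{\alpha,\sigma}(S/Q_{\alpha,\sigma})(-d_\alpha).
\]
This defines the maps $\psi_\alpha\colon A\to K(-d_\alpha)$. It also shows, by Lemma \ref{lem:extension}, that $A$ is componentwise linear. After applying one general change of coordinates to all these data, we have $\ini(A)=\gin(A)$. This ideal is stable by Theorem \ref{thm:known}.

For $e\ge d$, let $r_e$ be the number of $\alpha$ with $d_\alpha\ge e$. Since $X$ contains a product of $q-r$ linear forms, we have $\dim_KA_e\ge r\ge r_e$. Let $U_e\subset A_e$ be the span of the forms whose leading monomial is among the $r_e$ smallest monomials of $\ini(A)_e$. Then $\dim_KU_e=r_e$.

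Now choose general points $z_1,\dots,z_r\in K^n$. They define distinct points of $\mathbb P^{n-1}$ outside the zero locus of $X$, and $y_{\alpha,n}(z_\alpha)\ne0$. As $K$ is infinite and $r_e=0$ for large $e$, we may also assume:
\begin{equation}
\label{eq:evaluation}
U_e\to K^{r_e},\quad f\mapsto\bigl(f(z_\alpha)\bigr)_{d_\alpha\ge e},\quad\text{is bijective for all } e\ge d.
\end{equation}
Subtracting multiples of $y_{\alpha,n}$ from the other $y_{\alpha,j}$ does not change the primes $Q_{\alpha,\sigma}$. So we can arrange that $Q_\alpha=(y_{\alpha,1},\dots,y_{\alpha,n-1})$ is the homogeneous ideal of $z_\alpha$. The $q$ primes $Q_\alpha$, $Q_{\alpha,\sigma}$ are pairwise incomparable. Hence $J=(X\cap\bigcap_\alpha Q_\alpha)_{\ge d}$ has a $d$-linear resolution, and $X_{\ge d}$ maps onto $\bigoplus_\alpha(S/Q_\alpha)_{\ge d}$. This gives
\[
A/J\cong A/X_{\ge d}\ \oplus\ \bigoplus_\alpha(S/Q_\alpha)_{\ge d}.
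\]
Let $I'\subset A$ be the preimage of $A/X_{\ge d}\oplus\bigoplus_\alpha(S/Q_\alpha)_{\ge d_\alpha}$. Then \eqref{eq:quotient} holds, with $L_\alpha$ formed in the coordinates $y_{\alpha,j}$. We scale this isomorphism so that $\chi_\alpha$ is evaluation at $z_\alpha$. Thus $I^\eps_e$ consists of the forms $f\in A_e$ that satisfy the $r_e$ equations
\[
f(z_\alpha)=0\quad(d_\alpha>e),\qquad f(z_\alpha)+\eps\psi_\alpha(f)=0\quad(d_\alpha=e).
\]

The determinant of these equations on $U_e$ is a polynomial in $\eps$. By \eqref{eq:evaluation}, it does not vanish at $0$. So we can fix $\eps\ne0$ such that $A_e=I_e^\eps\oplus U_e=I^0_e\oplus U_e$ for all $e\ge d$. It follows that $I^\eps$ and $I^0$ have the same initial ideal $G$, and that $G_e$ is obtained from $\gin(A)_e$ by removing its $r_e$ smallest monomials. The ideal $G$ is stable, because $\gin(A)$ is stable and replacing $u$ by $x_ju/x_{\max(u)}$, $j<\max(u)$, increases a monomial.

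We claim that $G=\gin(I^\eps)=\gin(I^0)$. Let $I$ be either ideal, and list the monomials of $\gin(I)_e$ and of $G_e=\ini(I)_e$ in decreasing order. By the construction of the generic initial ideal \cite[Theorem 15.18]{Ei}, the first list is lexicographically at least as large as the second. On the other hand, $\gin(I)_e\subset\gin(A)_e$, and $G_e$ is spanned by the largest monomials of $\gin(A)_e$. So the lists agree, as claimed.

Finally, $I^0$ is componentwise linear by \eqref{eq:difference} and Lemma \ref{lem:block}. Theorem \ref{thm:known} gives $P_G=P_{I^0}$. Hence $P_G-P_{I^\eps}=(s+t)s^aC$, and we take $I=I^\eps$.
\end{proof}

\begin{rem}
\
\begin{enumerate}
\item[(i)] For any $b_0\ge0$, take $C=b_0\bigl((1+t)^{n-1}-t^{n-1}\bigr)$. We see that the displayed bounds in Corollary \ref{cor:bounds} are attained simultaneously, even by a stable generic initial ideal.
\item[(ii)] For $1\le\ell\le n-2$, take $C=t^\ell$. Then $I$ and $\ini(I)$ have the same $\beta_{\ell-1}$ but not the same $\beta_\ell$. So the hypothesis $j\ge\ell$ in Corollary \ref{cor:rigid}(i) cannot be weakened.
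\item[(iii)] Taking $\ell=n-1$ shows that every polynomial with non-negative integer coefficients and of degree at most $n-2$ in $t$ occurs, up to a shift, for some initial ideal.
\end{enumerate}
\end{rem}

In characteristic zero, generic initial ideals are stable. So Theorems \ref{thm:necessary} and \ref{thm:sufficient} describe all differences $P_{\gin(I)}-P_I$ up to a shift. In positive characteristic the linearity defect really intervenes, and the rigidity theorem of \cite{CHH} fails.

\begin{ex}
\label{ex:charp}
Let $K$ be infinite of positive characteristic, let $q\ge3$ be a power of $\chara K$, and let $n=3$. Let $I$ be generated by all monomials of degree $q$ except $x_1x_2x_3^{q-2}$, and let $G$ be generated by all of them except $x_2x_3^{q-1}$. Both ideals contain $\mm^{q+1}$.

The ideal $I$ contains the $q$-th power of every linear form. It does not contain $x_1(x_2+x_3)^{q-1}$, since $q-1\ne0$ in $K$. Thus, in general coordinates, the hyperplane $I_q$ contains the smallest monomial $x_3^q$ but not the next one, $x_2x_3^{q-1}$. It follows that $\gin(I)=G$, so $\beta_0(I)=\beta_0(\gin(I))$.

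The socles of $S/I$ and $S/G$ are one-dimensional in degree $q$. In degree $q-1$ they have codimension three and two, respectively, and they vanish in all other degrees. Hence $\beta_2(\gin(I))=\beta_2(I)+1$.
\end{ex}

\section{Lexsegment ideals}
\label{sec:lex}

We close with an application to the ideals with a given Hilbert function. Let $\Lex(I)$ denote the lexsegment ideal with the Hilbert function of $I$.

\begin{thm}
\label{thm:lex}
Let $0\ne I\subset\mm$ be a graded ideal. Then $P_{\Lex(I)}-P_I=(s+t)\,C$, where $C$ is $(n-1,0)$-admissible. In particular, the conclusions of Corollary \ref{cor:bounds} hold for $J=\Lex(I)$ in every characteristic.
\end{thm}

We may assume that $K$ is infinite. Since $\gin(I)$ need not be stable, we replace it by a componentwise linear module that is built from its Pommaret basis. This basis and the associated resolution are studied in \cite{Se}; see \cite{HSS} for their relation to componentwise linearity. We include the arguments that we need.

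Write a monomial as $x_{j_1}\cdots x_{j_e}$ with $j_1\le\dots\le j_e$, and call the products $x_{j_1}\cdots x_{j_f}$, $f\le e$, its \emph{prefixes}. For a monomial ideal $0\ne G\subset\mm$, let $\cB(G)$ be the set of monomials in $G$ that have no proper prefix in $G$. Taking shortest prefixes gives
\begin{equation}
\label{eq:pommaret}
G=\bigoplus_{u\in\cB(G)}u\,K[x_{\max(u)},\dots,x_n].
\end{equation}
Set
\[
\Pi_G=\sum_{u\in\cB(G)}s^{\deg u}(1+t)^{\max(u)-1}.
\]
If $G$ is stable, then $\cB(G)$ is its minimal generating set and $\Pi_G=P_G$, by \cite{EK}. If $G$ is a generic initial ideal, then $G_{\ge e}$ is stable for large $e$ by \cite[Proposition 10]{ERT}, so $\cB(G)$ is finite.

\begin{prop}
\label{prop:pommaret}
Let $0\ne I\subset\mm$ be a graded ideal and $G=\gin(I)$. Then $(\Pi_G-P_I)/(s+t)$ is $(n-1,0)$-admissible.
\end{prop}

\begin{proof}
Assume that $G=\ini(I)$. For $u\in\cB(G)$, choose a form $g_u\in I$ with leading term $u$. Let $F$ be free with basis elements $e_u$ of degree $\deg u$, and let $U$ be the kernel of the surjection $F\to I$, $e_u\mapsto g_u$. Order the monomials $we_u$ of $F$ by comparing the products $wu$. In case of a tie, let the monomial with the lexicographically smaller $u$ be the larger one.

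Let $j<\max(u)$. Division based on \eqref{eq:pommaret} writes $x_jg_u$ as a linear combination of elements $wg_v$ with pairwise distinct monomials $wv\le x_ju$. Equality holds for exactly one of them, and there $v$ is the shortest prefix of $x_ju$ that lies in $G$. This $v$ is not a proper prefix of $u$. Hence it has the same exponents as $u$ in $x_1,\dots,x_{j-1}$ and a larger exponent in $x_j$. So $v$ is lexicographically larger than $u$, and the resulting element of $U$ has leading monomial $x_je_u$.

Comparing Hilbert series with \eqref{eq:pommaret}, we see that these leading monomials generate the initial module of $U$. Therefore $I\cong F/U$ degenerates to
\[
N=\bigoplus_{u\in\cB(G)}\bigl(S/(x_1,\dots,x_{\max(u)-1})\bigr)(-\deg u).
\]
Since $\ld N=0$, $\pd N\le n-1$ and $P_N=\Pi_G$, Theorem \ref{thm:necessary} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lex}]
The remaining step is in the spirit of Bigatti \cite{Bi}. Let $G$ be a monomial ideal with finite $\cB(G)$. Denote by $h_j(G)\in\Z[[s]]$ the Hilbert series of $G\cap K[x_1,\dots,x_j]$, and put $h_0(G)=0$. By \eqref{eq:pommaret},
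\[
\sum_{u\in\cB(G),\ \max(u)=j}s^{\deg u}=(1-s)\,h_j(G)-h_{j-1}(G).
\]
Multiplying by $(1+t)^{j-1}$ and summing over $j$ yields
\[
\Pi_G=(1-s)(1+t)^{n-1}h_n(G)-(s+t)\sum_{j=1}^{n-1}(1+t)^{j-1}h_j(G).
\]
We apply this to $G=\gin(I)$ and to the stable ideal $\Lex(I)$. They have the same $h_n$, so
\begin{equation}
\label{eq:lex}
P_{\Lex(I)}-\Pi_G=(s+t)\sum_{j=1}^{n-1}(1+t)^{j-1}\bigl(h_j(G)-h_j(\Lex(I))\bigr).
\end{equation}

As we use the reverse lexicographic order, $h_j(G)$ is the Hilbert series of the image of $I$ modulo $n-j$ general linear forms. Green's hyperplane restriction theorem \cite{Gr1} states that the image of a subspace of $S_e$ modulo a general linear form is at least as large as the image modulo $x_n$ of the lexsegment of the same dimension. The latter image is again a lexsegment. Applying the theorem $n-j$ times, we see that $h_j(G)-h_j(\Lex(I))$ has non-negative coefficients. These series are polynomials because the left-hand side of \eqref{eq:lex} is one.

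For $j\le n-1$, the polynomial $(1+t)^{j-1}$ is the face polynomial of a simplex on $j-1$ of the $n-1$ vertices, which is a proper complex. Thus the sum in \eqref{eq:lex} is $(n-1,0)$-admissible. Together with Proposition \ref{prop:pommaret}, this proves the first assertion. The second follows, since the proof of Corollary \ref{cor:bounds} uses only admissibility.
\end{proof}

\end{document}
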